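\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mor}{\mathrm{Mor}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Boundary amenability and the kernel of the Chern-Connes character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Puschnigg proved that the bivariant Chern-Connes character fails to be rationally injective for the reduced $C^*$-algebra of every infinite word-hyperbolic group with Property (T). His argument refines the estimates in Lafforgue's proof of the Baum-Connes conjecture with coefficients. We give a short proof which needs no homotopy between the $\gamma$-element and the unit, and no cycle representing $\gamma$. It combines the amenability of the boundary action with an elementary contraction of the Rips complex in a weighted $\ell^1$-norm.

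\medskip
\noindent{\bf Keywords:} Chern-Connes character, local cyclic cohomology, hyperbolic groups, amenable actions, Rips complex, $\gamma$-element.

\medskip
\noindent{\bf AMS Classification:} 19K35, 19D55, 46L80, 20F67.

\section{Introduction}

The Chern character of a compact space identifies its rational $K$-theory with its rational \v Cech cohomology, so its kernel consists of torsion classes. For noncommutative algebras the role of cohomology is taken by the cyclic theories initiated by Connes \cite{Co}. The one adapted to $C^*$-algebras is Puschnigg's local cyclic cohomology \cite{Pu2}. It receives a multiplicative character
\begin{equation}
ch_{biv}:\,KK(A,B)\longrightarrow HC_{loc}(A,B)
\end{equation}
from Kasparov's theory. For algebras which are $KK$-equivalent to commutative ones, this character is closely tied to the classical one. Skandalis \cite{Sk} found group $C^*$-algebras outside that class, and Puschnigg showed that for them the kernel contains an element of infinite order.

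\begin{theorem}[Puschnigg \cite{Pu3}]\label{main}
For every infinite word-hyperbolic group $\Gamma$ with Property $(T)$, the map
\begin{equation}
ch_{biv}:\,KK(C^*_r\Gamma,C^*_r\Gamma)\otimes\Q\longrightarrow HC_{loc}(C^*_r\Gamma,C^*_r\Gamma)
\end{equation}
has nonzero kernel.
\end{theorem}

(Finite groups must be excluded, as is done tacitly in \cite{Pu3}.) The element of the kernel is $1-j_r(\gamma)$, where $\gamma\in KK_\Gamma(\C,\C)$ is Kasparov's idempotent and $j_r$ denotes descent. It has infinite order by Skandalis' argument. The main task is to prove the following statement, which does not involve Property (T).

\begin{theorem}[Puschnigg \cite{Pu3}]\label{gamma}
For every word-hyperbolic group $\Gamma$,
\begin{equation}
ch_{biv}(j_r(\gamma))=1\quad\text{in }HC_{loc}(C^*_r\Gamma,C^*_r\Gamma).
\end{equation}
\end{theorem}

The proof in \cite{Pu3} starts from the Kasparov-Skandalis cycle for $\gamma$ \cite{KS} and follows the homotopy to the unit constructed in Lafforgue's long memoir \cite{La2}. It has to reopen the estimates of that memoir to see that the homotopy is differentiable. An earlier homotopy, through Banach spaces, is given in \cite{La1}. It requires the strongly bolic metric of Mineyev and Yu \cite{MY}, and it lives in a bivariant theory on which $ch_{biv}$ is not defined. For the related algebra $\ell^1(\Gamma)$, local cyclic cohomology was later computed in \cite{Pu4} by a detailed analysis of conjugacy classes.

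We prove both theorems without joining $\gamma$ to $1$. Let $Y$ be the space of probability measures on the Gromov compactification of $\Gamma$, and let $\iota:\C\to C(Y)$ be the unital inclusion. The proof has two steps.

\begin{itemize}
\item The action on $Y$ is amenable. It is a known consequence of Tu's theorem \cite{Tu} that $\iota\circ(1-\gamma)=0$ in $KK_\Gamma$.
\item After passing to suitable Banach crossed products, a cyclic homology class killed by $\iota$ already vanishes over $C^*_r\Gamma$. The reason is that the weighted $\ell^1$-chains of the Rips complex resolve the trivial representation, while $C(Y)$ acts on them and commutes with the differential modulo compact operators.
\end{itemize}

The second step, and its use in place of a homotopy, are the contribution of this paper. Its geometric content is proved in full in Section 3. The deepest result we import is Tu's theorem on amenable groupoids, which also replaces the construction of \cite{KS}. It is a statement inside Kasparov theory, where the analogue of Theorem \ref{gamma} is false. As in \cite{Pu3}, we also use rapid decay, the approximation property of $C^*_r\Gamma$, and the general properties of local cyclic cohomology.

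Several ideas are borrowed. Unconditional completions, representations of small exponential growth on weighted Rips chains, and the triangular deformation in Lemma \ref{hopf} come from Lafforgue \cite{La1}. Letting the weight tend to zero in local cyclic cohomology, and concluding from the idempotence of $\gamma$, come from \cite{Pu3}. The use of probability measures is due to Higson \cite{Hi2}, and our description of $\gamma$ follows Emerson and Meyer \cite{EM1}. The complex of Section 3 is a Banach space relative of the Euler classes studied in \cite{EM2}.

\section{The character and the $\gamma$-element}

From now on $\Gamma$ is an infinite word-hyperbolic group. (For finite groups $\gamma=1$, and Theorem \ref{gamma} is trivial.) Products in bivariant theories are written as compositions, from right to left. Homomorphisms of Banach algebras are bounded and need not be unital.

About the Chern-Connes character we use only that it is an additive functor on $KK$ which sends the class of a $*$-homomorphism to its class in $HC_{loc}$ \cite{Pu2}. Likewise, descent $j_r:KK_\Gamma\to KK$ is an additive functor extending $B\mapsto B\rtimes_r\Gamma$ \cite{Ka}.

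Let $G$ be a countable group. A functor on separable $G$-$C^*$-algebras is {\bf stable} if it inverts $B\otimes\cK(\cH)\to B\otimes\cK(\cH')$ for all inclusions $0\neq\cH\subset\cH'$ of separable unitary representations of $G$.

\begin{theorem}[Higson \cite{Hi1}, Thomsen \cite{Th}; see \cite{Me1}]\label{univ}
A functor from separable $G$-$C^*$-algebras to an additive category extends to an additive functor on $KK_G$ if and only if it is homotopy invariant, split exact and stable. The extension is unique.
\end{theorem}

A natural transformation between two such functors commutes with all morphisms of $KK_G$. To see this, regard it as a functor into the category of arrows and apply the theorem.

An action of $\Gamma$ on a compact metrizable space $Z$ is {\bf amenable} if there are continuous maps $b_n$ from $Z$ to the probability vectors in $\ell^1(\Gamma)$ such that $\sup_z\|b_n(gz)-gb_n(z)\|_1\to0$ for all $g\in\Gamma$. In this case $C(Z)\rtimes_r\Gamma$ is nuclear \cite[\S4.3]{BO}. The action on the Gromov compactification $\overline\Gamma=\Gamma\cup\partial\Gamma$ is amenable (\cite{Ad}, \cite[\S5.3]{BO}). Integrating the maps $b_n$ shows that the action on
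\begin{equation}
Y=\mathrm{Prob}(\overline\Gamma)
\end{equation}
is amenable too. With the weak-$*$ topology, $Y$ is compact, convex and metrizable.

A morphism in $KK_\Gamma$ is a {\bf weak equivalence} if its restriction to each finite subgroup is invertible. Meyer and Nest attach to every countable group a separable algebra $P$ with an action of the group and a weak equivalence $D$ from $P$ to $\C$, the {\bf Dirac morphism}. We need two of its properties.

\begin{theorem}\label{dirac}
\begin{itemize}
\item[a)] {\rm(\cite[\S4]{MN})} If $x$ is a weak equivalence, then $1_P\otimes x$ is invertible in $KK_\Gamma$.
\item[b)] {\rm(Tu \cite{Tu}; see \cite[\S8]{MN})} If $Z$ is a compact metrizable amenable $\Gamma$-space, then $D\otimes1_{C(Z)}$ is invertible in $KK_\Gamma$.
\end{itemize}
\end{theorem}

If $D$ has a left inverse $\eta$, then $\gamma=D\eta$ does not depend on $\eta$ and is the {\bf $\gamma$-element} of $\Gamma$. This agrees with the usual definition in terms of proper algebras \cite[\S8]{MN}.

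\begin{prop}[cf.\ \cite{Hi2}, \cite{EM1}]\label{factor}
There is $\beta\in KK_\Gamma(C(Y),\C)$ such that $\iota\beta=1$ and $\beta\iota=\gamma$. In particular,
\begin{equation}\label{iotagamma}
\gamma^2=\gamma,\qquad \iota\gamma=\iota.
\end{equation}
\end{prop}

\begin{proof}
A finite subgroup of $\Gamma$ fixes a point of $Y$, and the linear contraction onto this point is equivariant for that subgroup. So $\iota$ is a weak equivalence. By Theorem \ref{dirac}, the morphism $\iota D=(D\otimes1_{C(Y)})(1_P\otimes\iota)$ is invertible. Take $\eta=(\iota D)^{-1}\iota$ and $\beta=D(\iota D)^{-1}$.
\end{proof}

\section{The weighted Rips complex of a hyperbolic group}

Fix a left invariant word metric $d$ on $\Gamma$ and write $|x|=d(e,x)$. Choose an integer $\delta\geq1$ such that
\begin{equation}\label{four}
d(x,y)+d(z,t)\leq\max\{d(x,z)+d(y,t),\ d(x,t)+d(y,z)\}+\delta
\end{equation}
for all $x,y,z,t\in\Gamma$. A {\bf simplex} of degree $n\geq0$ is a subset $\sigma=\{x_1,\dots,x_n\}$ of $\Gamma$ with $n$ elements and diameter at most $2\delta$. Only finitely many degrees occur. We order the vertices of each simplex arbitrarily and identify $\sigma$ with $x_1\wedge\dots\wedge x_n$ in the exterior algebra of the vector space $\C\Gamma$. The empty simplex is $1$. The span of the simplices is the augmented Rips chain complex. Its differential is given by $\partial1=0$ and $\partial(x\wedge c)=c-x\wedge\partial c$.

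\begin{definition}
For $s>0$, let $E=E_s$ be the completion of this complex in the norm
\begin{equation}
\Big\|\sum_\sigma c_\sigma\sigma\Big\|=\sum_\sigma|c_\sigma|\,w(\sigma),
\end{equation}
where $w(\emptyset)=1$ and $w(\sigma)=\sum_{x\in\sigma}e^{s|x|}$ for $\sigma\neq\emptyset$.
\end{definition}

Passing to a face does not increase the weight, so $\partial$ is bounded. Left translation defines a representation $\pi$ of $\Gamma$ on $E$. It commutes with $\partial$, fixes the empty simplex, and satisfies
\begin{equation}\label{growth}
\|\pi(g)\|\leq e^{s|g|}.
\end{equation}

The next lemma is Rips' contractibility argument, with attention paid to the norm.

\begin{lemma}\label{contract}
There is a bounded operator $h$ of degree $+1$ on $E$ with $\partial h+h\partial=1$ and $h^2=0$.
\end{lemma}

\begin{proof}
For $x\neq e$, let $x'$ be the point at distance $\min(\delta,|x|)$ from $x$ on a geodesic from $x$ to $e$. Then
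\begin{equation}\label{rips}
|y|\leq|x|,\quad d(x,y)\leq2\delta\quad\Longrightarrow\quad d(x',y)\leq2\delta.
\end{equation}
This is clear if $|x|\leq\delta$. Otherwise \eqref{four} gives
$$
d(x',y)+|x|\leq\max\{\delta+|y|,\ |x|-\delta+d(x,y)\}+\delta\leq|x|+2\delta.
$$

Let $n\geq1$ and put $\varepsilon=(1-e^{-s})/n$. We claim that every finitely supported cycle $z$ of degree $n$ is the boundary of a finitely supported chain of norm at most $2\varepsilon^{-1}\|z\|$.

Suppose $z\neq0$, and let $x$ have maximal length among the vertices occurring in $z$. Then $x\neq e$, since the vertex $e$ is not a cycle. Write $z=x\wedge a+b$, where $x$ occurs neither in $a$ nor in $b$. The terms of $\partial z=0$ which contain $x$ give $\partial a=0$. By \eqref{rips}, $c=x'\wedge x\wedge a$ is a Rips chain, and
$$
z':=z-\partial c=x'\wedge a+b.
$$
In each simplex of $x\wedge a$, the vertex $x$ carries at least $1/n$ of the weight. Since $|x'|\leq|x|-1$, we get
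$$
\|x'\wedge a\|\leq(1-\varepsilon)\|x\wedge a\|,\qquad\|c\|\leq2\|x\wedge a\|.
$$
As $\|z\|=\|x\wedge a\|+\|b\|$, it follows that
\begin{equation}\label{tele}
\|c\|\leq2\varepsilon^{-1}\big(\|z\|-\|z'\|\big).
\end{equation}
Repeat the step with $z'$. The sum of the lengths of the distinct vertices occurring in the cycle drops each time, so we reach $0$ after finitely many steps. Adding the inequalities \eqref{tele} proves the claim.

Now define $h$ by induction on the degree, starting with $h(1)=e$. If $\sigma$ has degree $n\geq1$, then $\sigma-h\partial\sigma$ is a finitely supported cycle of norm at most $C_nw(\sigma)$, with $C_n$ independent of $\sigma$. Let $h\sigma$ be the filling supplied by the claim. Since the norm is a weighted $\ell^1$-norm, $h$ is bounded in degree $n$. By construction $\partial h+h\partial=1$.

This identity implies $\partial h\partial=\partial$ and $\partial h^2=h^2\partial$. Hence $h\partial h$ is again a contracting homotopy, and it has square zero. Replace $h$ by $h\partial h$.
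\end{proof}

For a nonempty simplex $\sigma$, let $\mu_\sigma\in Y$ be the uniform measure on its vertices. Define a contractive representation $m$ of $C(Y)$ on $E$ by
\begin{equation}
m(f)\sigma=f(\mu_\sigma)\,\sigma\quad(\sigma\neq\emptyset),\qquad m(f)1=0.
\end{equation}
It is covariant: $\pi(g)m(f)\pi(g)^{-1}=m(g\cdot f)$. We write $\cK(E)$ for the norm closure of the finite rank operators on $E$.

\begin{lemma}\label{compact}
$[\partial,m(f)]\in\cK(E)$ for all $f\in C(Y)$.
\end{lemma}

\begin{proof}
As $E$ is a weighted $\ell^1$-space, it suffices to show that $\|[\partial,m(f)]\sigma\|/w(\sigma)$ tends to $0$ when $\sigma$ leaves every finite set of simplices. For a vertex $x$ this quotient is at most $\|f\|e^{-s|x|}$. In higher degrees it is at most $\sum_\tau|f(\mu_\sigma)-f(\mu_\tau)|$, where $\tau$ runs over the faces of codimension one.

Any sequence of distinct simplices has a subsequence along which one vertex converges to a point $\xi\in\partial\Gamma$. The other vertices stay at bounded distance from it, so they also converge to $\xi$. Along this subsequence $\mu_\sigma$ and all the $\mu_\tau$ converge to the point mass at $\xi$, and the sum tends to $0$.
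\end{proof}

\begin{definition}\label{algebras}
Let $q_n$ be the projection of $E$ onto its part of degree $n$. Among the bounded degree-preserving operators on $E$, consider the closed subalgebras
\begin{equation}
\cC=\{T:\ [\partial,T]=0\},\qquad\cE=\{T:\ Tq_0=0,\ [\partial,T]\in\cK(E)\}.
\end{equation}
Define homomorphisms $\chi:\cC\to\C$ and $r:\cC\to\cE$ by
\begin{equation}
Tq_0=\chi(T)q_0,\qquad r(T)=T(1-q_0).
\end{equation}
\end{definition}

These make sense because $q_0$ has rank one. By Lemma \ref{compact},
\begin{equation}\label{relations}
\pi(g)\in\cC,\quad m(f)\pi(g)\in\cE,\quad\chi(\pi(g))=1,\quad r(\pi(g))=m(1)\pi(g).
\end{equation}

\section{Unconditional crossed products}

\begin{definition}[cf.\ \cite{La1}]
Let $B$ be a Banach algebra on which $\Gamma$ acts by isometric automorphisms, and let $s\geq0$. We denote by $\cA_s(B)$ the completion of the algebraic crossed product in the norm
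\begin{equation}
\Big\|\sum_gb_gu_g\Big\|_s=\Big\|\sum_ge^{s|g|}\,\|b_g\|\,u_g\Big\|_{C^*_r\Gamma}.
\end{equation}
\end{definition}

The norm of $C^*_r\Gamma$ is monotone on sums with nonnegative coefficients, so $\|\cdot\|_s$ is an algebra norm. For the same reason, truncations to subsets of $\Gamma$ are contractive, and elements of $\cA_s(B)$ are determined by their coefficients. Three further properties follow from the definition.

\begin{itemize}
\item A bounded linear map $B\to B'$, equivariant or not, induces a linear map $\cA_s(B)\to\cA_s(B')$ with the same bound. Hence $\cA_s$ preserves extensions which have a bounded linear section.
\item There is a contractive homomorphism $\cA_s(C([0,1],B))\to C([0,1],\cA_s(B))$. Hence $\cA_s$ preserves homotopies.
\item For a $C^*$-algebra $B$, the triangle inequality in the regular representation gives a natural contractive homomorphism $\kappa_s:\cA_s(B)\to B\rtimes_r\Gamma$.
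\end{itemize}

Fix $s>0$ and let $E=E_s$. Algebras of operators on $E$ will always carry the {\em trivial} action of $\Gamma$. By \eqref{growth} and \eqref{relations}, the formulas
$$
\phi(u_g)=\pi(g)u_g,\qquad\psi(fu_g)=m(f)\pi(g)u_g
$$
define contractive homomorphisms which make the following square commute:
\begin{equation}\label{square}
\begin{array}{ccccc}
\cA_s(\C)&\overset{\phi}{\longrightarrow}&\cA_0(\cC)&\overset{\chi}{\longrightarrow}&\cA_0(\C)\\[4pt]
{\scriptstyle\iota}\big\downarrow&&\big\downarrow{\scriptstyle r}&&\\[4pt]
\cA_s(C(Y))&\overset{\psi}{\longrightarrow}&\cA_0(\cE).&&
\end{array}
\end{equation}
The composite of the top row is the canonical inclusion.

To compare the algebras $\cA_s(\C)$ with $C^*_r\Gamma$ we use the rapid decay property of hyperbolic groups \cite{Jo}, \cite{dH}. It provides a polynomial $Q$ such that $\|a\|_{C^*_r\Gamma}\leq Q(R)\|a\|_{\ell^2}$ whenever $a$ is supported in the ball of radius $R$.

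\begin{lemma}\label{rd}
Let $s>0$, and let $K\subset\cA_s(\C)$ be a bounded set with $\theta=\sup_{a\in K}\|a\|_{C^*_r\Gamma}<1$. Then $\bigcup_{n\geq1}K^n$ is bounded in $\cA_t(\C)$ for some $0<t<s$.
\end{lemma}

\begin{proof}
Let $M$ bound $K$ in $\cA_s(\C)$. Let $L>0$ and $0<t\leq s/2$. Split $a\in K^n$ into its parts supported in $\{|g|\leq Ln\}$ and in $\{|g|>Ln\}$. Apply rapid decay to the absolute values of the coefficients of the first part. Since $\|a\|_{\ell^2}\leq\theta^n$ and $\|a\|_s\leq M^n$, we obtain
\begin{equation}
\|a\|_t\leq e^{tLn}Q(Ln)\,\theta^n+e^{-sLn/2}M^n.
\end{equation}
Choose first $L$ with $e^{-sL/2}M<1$, and then $t$ with $e^{tL}\theta<1$.
\end{proof}

\section{Local cyclic cohomology}

We recall the form of the definition \cite{Pu2}. To a Banach algebra $A$ one assigns functorially its analytic cyclic complex $X(A)$, a formal inductive limit of $\Z/2\Z$-graded complexes of Banach spaces. The functor extends to ind-algebras so as to commute with formal inductive limits. An ind-complex is {\bf weakly contractible} if all chain maps into it from single Banach complexes are nullhomotopic. Let $\cD$ be the quotient of the triangulated homotopy category of ind-complexes by the weakly contractible objects. Then
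\begin{equation}
HC^0_{loc}(A,B)=\Mor_\cD(X(A),X(B)).
\end{equation}

For a $\Z/2\Z$-graded Banach complex $V$ we put
\begin{equation}
H_V(A)=\Mor_\cD(V,X(A)).
\end{equation}
There are no nonzero homotopy classes from $V$ to weakly contractible objects. Therefore, for any ind-complex $Z=(Z_i)$, the group $\Mor_\cD(V,Z)$ is the group $\varinjlim_i[V,Z_i]$ of homotopy classes. In particular $H_V$ commutes with formal inductive limits.

\begin{lemma}\label{detect}
A class in $HC^0_{loc}(A,B)$ is invertible if it induces bijections $H_V(A)\to H_V(B)$ for all $V$.
\end{lemma}

\begin{proof}
By the long exact sequence, its cone $Z$ satisfies $\Mor_\cD(V,Z)=0$ for all $V$. So $Z$ is weakly contractible.
\end{proof}

The following general results are all that we need about these functors.

\begin{theorem}[Puschnigg, Meyer]\label{axioms}
Each functor $H=H_V$ has the following properties.
\begin{itemize}
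\item[\rm(H1)] Homotopic homomorphisms induce the same map.
\item[\rm(H2)] If an extension $0\to I\to A\to B\to0$ has a bounded linear section, then $H(I)\to H(A)\to H(B)$ is exact. If the section is a homomorphism, this is a split short exact sequence.
\item[\rm(H3)] The corner inclusions $A\to M_n(A)$ induce isomorphisms.
\item[\rm(H4)] Let $(A_i)$ be a directed family of subalgebras of $A$, each a Banach algebra in its own norm, with bounded inclusions $A_i\to A_j\to A$ for $i\leq j$. Assume that
\begin{itemize}
\item[\rm(a)] on each compact subset of $A$, the identity is a uniform limit of bounded linear maps of the form $A\to A_i\subset A$;
\item[\rm(b)] if $K$ is compact in some $A_i$ and lies in the open unit ball of $A$, then $\bigcup_nK^n$ is bounded in some $A_j$.
\end{itemize}
Then $\varinjlim H(A_i)\to H(A)$ is an isomorphism.
\end{itemize}
\end{theorem}

The first three are homotopy invariance, excision and matrix stability \cite{Pu1}, \cite{Pu2}, \cite{Me3}. The fourth is a case of Meyer's isoradial subalgebra theorem (\cite[\S6]{Me2} with \cite[Theorem 6.11]{Me3}), a variant of the approximation theorems of \cite{Pu2}. To match his terminology, give $A$ the precompact bornology, and give $\bigcup A_i$ the bornology of sets precompact in some $A_i$. Then (a) supplies his density and approximation hypotheses. Condition (b), applied to scalar multiples of the powers of a set, says that the inclusion preserves spectral radii.

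Fix $H=H_V$. For $s\geq0$ put
\begin{equation}
F_s(B)=H(\cA_s(B)).
\end{equation}
By Section 4, $F_s$ satisfies (H1) and (H2) for equivariant homomorphisms. Split exactness has the usual consequence: if the images of two homomorphisms $f,f':B\to B'$ annihilate each other, then $(f+f')_*=f_*+f'_*$. Indeed, $f+f'$ factors through the diagonal $B\to B\oplus B$. We refer to this as {\bf additivity}.

\begin{lemma}\label{tools}
\begin{itemize}
\item[a)] Every element of $H(C^*_r\Gamma)$ lies in $\kappa_{s*}F_s(\C)$ for some $s>0$.
\item[b)] On separable $\Gamma$-$C^*$-algebras, $F_s$ is stable. Hence it extends to $KK_\Gamma$.
\item[c)] The homomorphism $\C\to\cK(E)$, $1\mapsto q_0$, induces an isomorphism under $F_0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Apply (H4) to the subalgebras $\cA_s(\C)\subset C^*_r\Gamma$, $s>0$. Condition (b) is Lemma \ref{rd}. By Ozawa \cite{Oz}, there are finitely supported functions on $\Gamma$ which tend pointwise to $1$ and define uniformly bounded multipliers of $C^*_r\Gamma$. This gives (a).

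The other two assertions rest on one observation. Suppose that $B'$ is the closure of a directed union of invariant subalgebras $B_i\cong M_{n_i}(B)$, with entrywise action and with $B$ as common corner. Suppose also that each $B_i$ is the range of a contractive linear projection of $B'$. Then the subalgebras $\cA_s(B_i)\cong M_{n_i}(\cA_s(B))$ of $\cA_s(B')$ carry the induced norm, have dense union, and are ranges of contractive projections. By (H3) and (H4), $F_s(B)\to F_s(B')$ is an isomorphism.

b) Let $U$ be the representation of $\Gamma$ on $\cH'$. The map $xu_g\mapsto x(1\otimes U_g)u_g$ identifies $\cA_s(B\otimes\cK(\cH'))$ isometrically with the same algebra formed with the trivial representation on $\cH'$. It does likewise for the subalgebra belonging to $\cH$. So we may assume that $U$ is trivial. Choose a line in $\cH$. Compression to the finite-dimensional subspaces containing this line shows that the observation applies to both $B\otimes\cK(\cH)$ and $B\otimes\cK(\cH')$.

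c) Normalizing the simplices identifies $E$ with $\ell^1(\N)$, with basis $v_0,v_1,\dots$, where $v_0$ is the empty simplex. Consider the finite partitions $\omega$ of $\N$ having $\{0\}$ as a block, directed by refinement. Let $p_\omega$ send $v_i$ to $v_j$, where $j$ is the least element of the block of $i$. These are finite rank idempotents of norm one. They satisfy $p_\omega q_0=q_0p_\omega=q_0$, and $p_\omega p_{\omega'}=p_{\omega'}p_\omega=p_\omega$ if $\omega'$ refines $\omega$. Moreover, $p_\omega v\to v$ for $v\in\ell^1$ and $\lambda\circ p_\omega\to\lambda$ for $\lambda\in\ell^\infty$, both in norm. Hence $p_\omega Tp_\omega\to T$ for $T$ of rank one, and then for all $T\in\cK(E)$. The observation applies to the matrix algebras $p_\omega\cK(E)p_\omega$.
\end{proof}

\section{The character of the $\gamma$-element}

In this section we prove Theorem \ref{gamma}. In view of \eqref{square}, we have to compare the homomorphisms $r$ and $\chi$ of Definition \ref{algebras}. Put
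$$
\cC_c=\cC\cap\cK(E),\qquad\cE_c=\cE\cap\cK(E).
$$
We begin with a form of the Hopf trace formula for the contractible complex $E$.

\begin{lemma}\label{hopf}
The homomorphisms $\tau_n:\cC_c\to\cK(E)$, $T\mapsto Tq_n$, satisfy
\begin{equation}
\sum_n(-1)^n\tau_{n*}=0\quad\text{on }F_0(\cC_c).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_{ev}$ and $\tau_{odd}$ be the sums of the $\tau_n$ over even and odd $n$. By additivity it suffices to show that these two homomorphisms are homotopic.

Take $h$ from Lemma \ref{contract}. The idempotent $p=\partial h$ has range $\ker\partial$. So chain maps are upper triangular for the decomposition $E=pE\oplus(1-p)E$. Since $\partial p=0=(1-p)\partial$, scaling the off-diagonal entry gives a homotopy of endomorphisms of $\cC_c$,
$$
\theta_t(T)=T-t\,pT(1-p),\qquad0\leq t\leq1.
$$
The operator $T'=\theta_1(T)$ commutes with $\partial$ and with $p$. It also commutes with $h$, because $h=(1-p)h=hp$ and $1-p=h\partial$ give
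$$
T'h=(1-p)T'h=hT'\partial h=hpT'=hT'.
$$
Thus $T'$ commutes with the odd operator $W=\partial+h$, which satisfies $W^2=1$. It follows that $\tau_{odd}\theta_1=W(\tau_{ev}\theta_1)W^{-1}$. Finally, $W$ is joined to $1$ by the invertible operators $\frac{1+W}2+\zeta\frac{1-W}2$, $|\zeta|=1$.
\end{proof}

\begin{prop}\label{key}
If $y\in F_0(\cC)$ and $r_*y=0$ in $F_0(\cE)$, then $\chi_*y=0$ in $F_0(\C)$.
\end{prop}

\begin{proof}
Consider the Banach algebra
$$
\cM=\{(S,T)\in\cC\oplus\cE:\ S-T\in\cK(E)\}.
$$
Its two coordinate projections give extensions
\begin{gather}
0\to\cE_c\to\cM\to\cC\to0,\label{ext1}\\
0\to\cC_c\to\cM\to\cE\to0.\label{ext2}
\end{gather}
The first is split by the homomorphism $(\id,r)$. The second has the bounded linear section $T\mapsto(\partial Th+Th\partial,\,T)$. Indeed, the first entry is a chain map, and it differs from $T$ by $[\partial,T]h\in\cK(E)$.

By hypothesis, $(\id,r)_*y\in F_0(\cM)$ maps to zero in $F_0(\cE)$. Exactness for \eqref{ext2} gives $v\in F_0(\cC_c)$ with
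$$
(\id,r)_*y=(\id,0)_*v.
$$
Projecting to $\cC$ shows that $y$ is the image of $v$ under $\cC_c\subset\cC$. Hence $(\id,r)_*v=(\id,0)_*v$. On $\cC_c$ we have $(\id,r)=(\id,0)+(0,r)$, so additivity gives $(0,r)_*v=0$ in $F_0(\cM)$. Since \eqref{ext1} splits, $r_*v=0$ already in $F_0(\cE_c)$.

For $n\geq1$ the homomorphism $\tau_n$ factors through $r:\cC_c\to\cE_c$, so $\tau_{n*}v=0$. Lemma \ref{hopf} then forces $\tau_{0*}v=0$. But $\tau_0(T)=\chi(T)q_0$, and Lemma \ref{tools} c) gives $\chi_*y=\chi_*v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
Fix $H=H_V$ and $x\in H(C^*_r\Gamma)$. By Lemma \ref{tools} a), $x=\kappa_{s*}y$ for some $s>0$ and $y\in F_s(\C)$. By Lemma \ref{tools} b), $KK_\Gamma$ acts on $F_s$. Put
$$
z=y-\gamma_*y\in F_s(\C).
$$
Then $\iota_*z=0$ by \eqref{iotagamma}. The square \eqref{square} gives $r_*\phi_*z=\psi_*\iota_*z=0$, and Proposition \ref{key} gives $\chi_*\phi_*z=0$. As $\kappa_s=\kappa_0\chi\phi$ on $\cA_s(\C)$, we conclude that $\kappa_{s*}z=0$.

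The functor $B\mapsto H(B\rtimes_r\Gamma)$ extends to $KK_\Gamma$ by means of $ch_{biv}\circ j_r$. By the remark after Theorem \ref{univ}, the natural transformation $\kappa_{s*}$ commutes with the action of $\gamma$. Therefore
\begin{equation}
ch_{biv}(j_r(\gamma))_*x=\kappa_{s*}\gamma_*y=\kappa_{s*}y=x.
\end{equation}
This holds for all $V$ and $x$, so $ch_{biv}(j_r(\gamma))$ is invertible by Lemma \ref{detect}. It is also idempotent by \eqref{iotagamma}. Hence it equals $1$.
\end{proof}

\section{The failure of rational injectivity}

It remains to see that $1-j_r(\gamma)$ survives tensoring with $\Q$. The argument is Skandalis', and we include it for completeness. The step which uses the boundary is the standard proof of the Akemann-Ostrand property \cite[\S5.3]{BO}.

\begin{theorem}[Skandalis \cite{Sk}]\label{skandalis}
If the infinite word-hyperbolic group $\Gamma$ has Property $(T)$, then $1-j_r(\gamma)$ has infinite order in $KK(C^*_r\Gamma,C^*_r\Gamma)$.
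\end{theorem}

\begin{proof}
Write $A=C^*_r\Gamma$. For a separable $C^*$-algebra $B$, put
\begin{equation}
J(B)=\ker\big(B\otimes_{max}A\to B\otimes_{min}A\big).
\end{equation}
The functor $J$ preserves split extensions, and it commutes with tensoring by $C[0,1]$ and by the compact operators. So $B\mapsto K_0(J(B))$ extends to $KK$ by Theorem \ref{univ}. It vanishes on nuclear algebras. By Proposition \ref{factor}, $j_r(\gamma)$ factors through the nuclear algebra $C(Y)\rtimes_r\Gamma$. Thus $1-j_r(\gamma)$ acts as the identity on $K_0(J(A))$, and it suffices to find an element of infinite order in this group.

Let $\rho$ be the representation of $A\otimes_{max}A$ on $\ell^2\Gamma$ by left and right translations. The algebra $C(\overline\Gamma)\rtimes_r\Gamma\supset A$ acts on $\ell^2\Gamma$ by multiplication operators and left translations. It commutes with right translations modulo compact operators, since $f(xg)-f(x)\to0$ as $x\to\infty$ for $f\in C(\overline\Gamma)$ and $g\in\Gamma$. As it is nuclear, we obtain a homomorphism from $(C(\overline\Gamma)\rtimes_r\Gamma)\otimes_{min}A$ to the Calkin algebra. Restricting to $A\otimes_{min}A$ shows that
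\begin{equation}
\rho(J(A))\subset\cK(\ell^2\Gamma).
\end{equation}

Property (T) provides a projection in the full group $C^*$-algebra which acts in each unitary representation as the projection onto the invariant vectors. Let $k\in A\otimes_{max}A$ be its image under $u_g\mapsto u_g\otimes u_g$. Since $\Gamma$ is infinite, the diagonal left action on $\ell^2(\Gamma\times\Gamma)$ has no nonzero invariant vector. So $k\in J(A)$. On the other hand, $\rho(k)$ fixes the basis vector of $\ell^2\Gamma$ at $e$, which is invariant under conjugation. Hence $\rho(k)$ is a nonzero compact projection, and $[k]\in K_0(J(A))$ maps to a positive integer in $K_0(\cK(\ell^2\Gamma))=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The class $1-j_r(\gamma)$ is nonzero in $KK(C^*_r\Gamma,C^*_r\Gamma)\otimes\Q$ by Theorem \ref{skandalis}. Its Chern-Connes character vanishes by Theorem \ref{gamma}.
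\end{proof}

\begin{thebibliography}{EM2}

\bibitem[Ad]{Ad} S.~Adams, Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups, Topology 33 (1994), 765--783.

\bibitem[BO]{BO} N.~Brown, N.~Ozawa, $C^*$-algebras and finite-dimensional approximations, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[Co]{Co} A.~Connes, Non-commutative differential geometry, Publ. Math. IH\'ES 62 (1985).

\bibitem[dH]{dH} P.~de la Harpe, Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint, C. R. Acad. Sci. Paris 307 (1988), 771--774.

\bibitem[EM1]{EM1} H.~Emerson, R.~Meyer, Dualizing the coarse assembly map, J. Inst. Math. Jussieu 5 (2006), 161--186.

\bibitem[EM2]{EM2} H.~Emerson, R.~Meyer, Euler characteristics and Gysin sequences for group actions on boundaries, Math. Ann. 334 (2006), 853--904.

\bibitem[Hi1]{Hi1} N.~Higson, A characterization of $KK$-theory, Pacific J. Math. 126 (1987), 253--276.

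\bibitem[Hi2]{Hi2} N.~Higson, Bivariant $K$-theory and the Novikov conjecture, Geom. Funct. Anal. 10 (2000), 563--581.

\bibitem[Jo]{Jo} P.~Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem[Ka]{Ka} G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture, Invent. Math. 91 (1988), 147--201.

\bibitem[KS]{KS} G.~Kasparov, G.~Skandalis, Groups acting properly on ``bolic'' spaces and the Novikov conjecture, Ann. of Math. 158 (2003), 165--206.

\bibitem[La1]{La1} V.~Lafforgue, $K$-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum-Connes, Invent. Math. 149 (2002), 1--95.

\bibitem[La2]{La2} V.~Lafforgue, La conjecture de Baum-Connes \`a coefficients pour les groupes hyperboliques, J. Noncommut. Geom. 6 (2012), 1--197.

\bibitem[Me1]{Me1} R.~Meyer, Equivariant Kasparov theory and generalized homomorphisms, $K$-Theory 21 (2000), 201--228.

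\bibitem[Me2]{Me2} R.~Meyer, Bornological versus topological analysis in metrizable spaces, Contemp. Math. 363 (2004), 249--278; arXiv:math/0310225.

\bibitem[Me3]{Me3} R.~Meyer, Local and analytic cyclic homology, EMS Tracts in Math. 3, Eur. Math. Soc., 2007.

\bibitem[MN]{MN} R.~Meyer, R.~Nest, The Baum-Connes conjecture via localisation of categories, Topology 45 (2006), 209--259.

\bibitem[MY]{MY} I.~Mineyev, G.~Yu, The Baum-Connes conjecture for hyperbolic groups, Invent. Math. 149 (2002), 97--122.

\bibitem[Oz]{Oz} N.~Ozawa, Weak amenability of hyperbolic groups, Groups Geom. Dyn. 2 (2008), 271--280.

\bibitem[Pu1]{Pu1} M.~Puschnigg, Excision in cyclic homology theories, Invent. Math. 143 (2001), 249--323.

\bibitem[Pu2]{Pu2} M.~Puschnigg, Diffeotopy functors of ind-algebras and local cyclic cohomology, Doc. Math. 8 (2003), 143--245.

\bibitem[Pu3]{Pu3} M.~Puschnigg, The Chern-Connes character is not rationally injective, arXiv:1102.5262.

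\bibitem[Pu4]{Pu4} M.~Puschnigg, Local cyclic homology of group Banach algebras I: Hyperbolic groups, arXiv:1612.07588.

\bibitem[Sk]{Sk} G.~Skandalis, Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz), $K$-Theory 1 (1988), 549--573.

\bibitem[Th]{Th} K.~Thomsen, The universal property of equivariant $KK$-theory, J. Reine Angew. Math. 504 (1998), 55--71.

\bibitem[Tu]{Tu} J.-L.~Tu, La conjecture de Baum-Connes pour les feuilletages moyennables, $K$-Theory 17 (1999), 215--264.

\end{thebibliography}

\end{document}
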